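# X-ray Sum Rules for Chiral Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** X-ray sum rules for natural circular dichroism are extended to randomly oriented samples, where only pseudoscalars survive. For nonrelativistic interacting electrons in a uniform field and a field gradient, the powder absorption dichroism is fixed at every energy by the E1-E2 dichroism and the gradient. For a general crystal field with spin-orbit coupling, its integral over an edge is the expectation value of a one-electron operator. For s, p and d valence shells this operator is given in closed form in terms of the orbital anapole. In resonant scattering with a short-lived core hole, one scattering angle isolates the two-electron chiral operator.

---

This paper derives sum rules for two measurements on a chiral sample with no orientational order (a powder, for short):

- *Isotropic x-ray natural circular dichroism* (XNCD), seen for example at the carbon K edge of methyloxirane [1].
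- *Circular dichroism in resonant inelastic x-ray scattering* (RIXS) by valence electrons, proposed for chiral molecules in Ref. [2].

Each is a difference between the signals for the two incident helicities. After orientational averaging, each depends on the sample only through pseudoscalars, and so distinguishes enantiomers.

The XNCD of a crystal comes from electric dipole–quadrupole (E1-E2) interference, and its integral measures a rank-two tensor [3,4]. Carra, Jerez and Marri [5] built this *pseudodeviator* from the angular momentum $\mathbf L$ and the orbital anapole $\boldsymbol\Omega$. It averages to zero in a powder. They also identified a two-electron *chiral operator*, $\sum_{i\ne j}\mathbf L_i\cdot\boldsymbol\Omega_j$, but reached it only through magnetic-dipole (M1) transitions in the optical range (see also [6]).

Later work resolved the spin-orbit partners and covered resonant scattering [7,8]. In the recent general theory of Kusunose and Mizumaki [8] the core–valence M1 amplitude vanishes, and the absorption sum rules contain no pseudoscalar. Where that amplitude is kept, it enters through a radial overlap treated as a parameter [9]. The first-moment rule of Hansen and Caldwell [10], now extended to crystals [11], does give a pseudoscalar, but it needs the entire spectrum and is not element selective. The two-electron pseudoscalars of an atom have been classified in Ref. [12].

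We obtain edge-selective pseudoscalars in two ways. In absorption, we replace the M1 amplitude by a torque, a commutator device familiar from molecular sum rules [10]. This gives the spectral identity (10) and the sum rules (11) and (12). In scattering, E1-E2 interference survives orientational averaging, as in Raman optical activity [13], and integrated fast-collision intensities are static correlation functions [8,14]. We determine these functions for a powder and isolate the chiral operator, with an error bound, in Eqs. (15)–(17). To our knowledge these relations are new.

As in Ref. [5], we use a localised model and work to first order in the photon wave number $k$. The Hamiltonian $H$ contains the kinetic energy, a central potential, the Coulomb interaction, the spin-orbit coupling $\sum_i\xi(r_i)\mathbf L_i\cdot\mathbf S_i$, and a crystal field $\sum_iU(\mathbf r_i)$ with $\nabla^2U=0$. Angular momenta are in units of $\hbar$.

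For the sum rules, all operators are projected onto a core shell $l_c$ (projector $\Pi$) and finitely many valence shells (projector $\Pi_v$). Write
$$H=\Delta N_h+K,\qquad \eta=\|K\|/\Delta ,$$
where $N_h$ counts core holes and $\Delta$ is the edge energy. The usual assumption of a full core corresponds to $\eta\to0$. Explicit formulas use one real radial function $\varphi_l$ per valence shell, with
$$R^{(s)}_l=\int r^{s+2}\varphi_l\,\varphi_{\rm core}\,dr .$$
For one-electron valence operators and the initial state $\psi_0$ we abbreviate
$$\langle O\rangle=\langle\psi_0|\sum_iO_i|\psi_0\rangle,\qquad \langle\!\langle O\,O'\rangle\!\rangle=\langle\psi_0|\sum_{i\ne j}O_iO'_j|\psi_0\rangle .$$

With $\mathbf n=\mathbf r/r$, the anapole is [5]
$$\boldsymbol\Omega=\tfrac12(\mathbf n\times\mathbf L-\mathbf L\times\mathbf n)=\tfrac i2[\mathbf n,\mathbf L^2].$$
Let $O^{l\to l'}$ be the block of $O$ that maps shell $l$ to shell $l'$, and let $O^{l\leftrightarrow l'}=O^{l\to l'}+{\rm H.c.}$ Then, for $l'=l\pm1$,
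$$\mathbf L\times\mathbf n=i\mathbf n-\boldsymbol\Omega,\qquad \mathbf n^{l\to l'}=\frac{2i}{\kappa_{ll'}}\boldsymbol\Omega^{l\to l'},\qquad \kappa_{ll'}=l'(l'+1)-l(l+1).\tag{1}$$

Let $\Lambda_l$ project onto angular momentum $l$, and sum over repeated Cartesian indices. For $l=l_c\pm1$,
$$\varepsilon_{abc}\,n_a\Lambda_{l_c}n_b\Lambda_l=i\,\frac{l-l_c}{2l+1}L_c\Lambda_l,\qquad n_a\Lambda_{l_c}n_a\Lambda_l=w_l\Lambda_l,\qquad w_l=\frac{l+l_c+1}{2(2l+1)}.\tag{2}$$
Parity and the Wigner–Eckart theorem fix the form of (2). For $l_c=l-1$ the constants follow from
$$|\langle l-1,m\mp1|n_x\mp in_y|lm\rangle|^2=\frac{(l\pm m)(l\pm m-1)}{4l^2-1},\qquad |\langle l-1,m|n_z|lm\rangle|^2=\frac{l^2-m^2}{4l^2-1}.$$
For $l_c=l+1$ they follow by subtraction from $\mathbf n\times\mathbf n=0$ and $\mathbf n^2=1$.

Eliminating the core will produce the valence operators
$$y_{ab}=x_a\Pi x_b,\qquad y_{cd,e}=(x_cx_d-\tfrac13r^2\delta_{cd})\,\Pi x_e .$$
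Applying (2) and then (1) gives
$$\varepsilon_{abc}y_{ab}=i\mathcal L_c,\qquad y_{ce,e}=2i\mathcal A^+_c,\qquad \varepsilon_{ec(a}y_{b)c,e}=2\mathcal N^+_{ab},\tag{3}$$
where parentheses denote the symmetric part, and
$$\begin{aligned}
\boldsymbol{\mathcal L}&=\sum_l\frac{l-l_c}{2l+1}\,[R^{(1)}_l]^2\,\mathbf L^{l\to l},\\
\mathcal N^+_{ab}&=\sum_{ll'}R^{(1)}_lR^{(2)}_{l'}\,a_{ll'}\,[L_{(a}\Omega_{b)}]^{l\to l'},& a_{ll'}&=\frac{l-l_c}{(2l+1)\kappa_{ll'}},\\
\boldsymbol{\mathcal A}^+&=\sum_{ll'}R^{(1)}_lR^{(2)}_{l'}\,b_{ll'}\,\boldsymbol\Omega^{l\to l'},& b_{ll'}&=\frac{w_l-\frac13\delta_{l'l_c}}{\kappa_{ll'}}.
\end{aligned}\tag{4}$$
The sums run over $l=l_c\pm1$ and $l'=l\pm1$. We put $\mathcal N=\mathcal N^++{\rm H.c.}$ and $\boldsymbol{\mathcal A}=\boldsymbol{\mathcal A}^++{\rm H.c.}$ Some coefficients are listed in Table I.

***E1-M1 interference: the powder spectrum.*** Let $\mathbf D_f$, $Q_{f,ab}$ and $\mathbf M_f$ be the matrix elements $\langle f|\cdots|\psi_0\rangle$ of $\sum_i\mathbf r_i$, $\sum_i(x_ax_b)_i$ and $\mathbf M=\sum_i(\mathbf L+2\mathbf S)_i$. The cross section for polarisation $\mathbf u$ is
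$$\sigma=4\pi^2\alpha\hbar\omega\sum_f\Big|\mathbf u\cdot\mathbf D_f+\frac{ik}{2}u_aQ_{f,ab}\hat k_b+\frac{\hbar k}{2m\omega}(\hat{\mathbf k}\times\mathbf u)\cdot\mathbf M_f\Big|^2\delta_f ,$$
with $\delta_f=\delta(E_f-E_0-\hbar\omega)$. For helicity $\pm$,
$$i\hat{\mathbf k}\times\mathbf u=\pm\mathbf u,\qquad u_a^*u_b=\tfrac12(\delta_{ab}-\hat k_a\hat k_b\pm i\varepsilon_{abc}\hat k_c).\tag{5}$$

The E1-E2 part of $\sigma^+-\sigma^-$ is therefore
$$\sigma_{12}(\hat{\mathbf k})=-\frac{4\pi^2\alpha\hbar\omega^2}{c}\sum_f\hat k_a\hat k_bN_{f,ab}\,\delta_f,\qquad N_{f,ab}={\rm Re}\,\varepsilon_{ec(a}Q_{f,b)c}D^*_{f,e}.\tag{6}$$
The tensor $N_f$ is traceless, so only the E1-M1 part survives in a powder:
$$\sigma_{\rm iso}=\frac{8\pi^2\alpha\hbar^2\omega}{3mc}\sum_f{\rm Im}(\mathbf D_f^*\cdot\mathbf M_f)\,\delta_f.\tag{7}$$

Write $\mathbf M$ as the total angular momentum plus the total spin. The first commutes with every term of $H$ except $U$. The second commutes with every term except the spin-orbit coupling. Hence
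$$i[H,\mathbf M]=\mathbf T=\sum_i\boldsymbol\tau_i,\qquad \boldsymbol\tau=-\mathbf r\times\nabla U+\xi\,\mathbf L\times\mathbf S.\tag{8}$$
This remains true after projection onto complete shells. It gives $\mathbf M_f=-i\mathbf T_f/(E_f-E_0)$, and thus
$$\sigma_{\rm iso}=-\frac{8\pi^2\alpha\hbar}{3mc}\sum_f{\rm Re}(\mathbf D_f^*\cdot\mathbf T_f)\,\delta_f.\tag{9}$$

Our first result concerns $\xi=0$ and $U=-\mathbf F\cdot\mathbf r+\frac12V_{ab}x_ax_b$. Let $V_s$ and $\mathbf e_s$ be the principal values and axes of $V$. *At every photon energy, and for any number of interacting electrons,*
$$\boxed{\;\sigma_{\rm iso}(\omega)=-\frac{2}{3m\omega^2}\sum_{s=1}^3V_s\,\sigma_{12}(\mathbf e_s,\omega).\;}\tag{10}$$

To prove this, note that
$$T_{f,e}=(\mathbf D_f\times\mathbf F)_e-\varepsilon_{eca}V_{ab}Q_{f,bc}.$$
The first term contributes ${\rm Re}\,\mathbf F\cdot(\mathbf D_f^*\times\mathbf D_f)=0$ to (9). The second gives ${\rm Re}(\mathbf D_f^*\cdot\mathbf T_f)=-V_{ab}N_{f,ab}$. Comparison with (6) yields (10). No assumption about the core has been used.

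***E1-M1 interference: the sum rule.*** Now allow any $U$ and $\xi$, and integrate over both partners $j_\pm=l_c\pm\frac12$ of an edge. *Then*
$$\int_{j_++j_-}\sigma_{\rm iso}\,d(\hbar\omega)=\frac{8\pi^2\alpha\hbar}{3mc}\big[\langle X\rangle+O(\eta)\big],\qquad X=\tfrac12\Pi_v\big(\tau_e\Pi x_e+{\rm H.c.}\big)\Pi_v.\tag{11}$$
*For s, p and d valence shells, whatever multipoles $U$ contains,*
$$\boxed{\;X=-V_{ab}\,\mathcal N_{ab}+\frac{\bar\xi}{2}\sum_{l=l_c\pm1}R^{(1)}_l\,g_l\,[\mathbf S\cdot\boldsymbol\Omega]^{l\leftrightarrow l_c}.\;}\tag{12}$$
Here
$$V_{ab}=\partial_a\partial_bU(0),\qquad g_l=1+\frac{2}{\kappa_{ll_c}},\qquad \bar\xi=\int r^2\varphi_{l_c}\,\xi\,\varphi_{\rm core}\,dr,$$
and $\varphi_{l_c}$ belongs to the *valence* shell with angular momentum $l_c$. The error in (11) is taken at fixed one-electron matrix elements.

We first prove (11). Let $\mathcal P_n$ project onto $n$ core holes. Let $\tilde{\mathcal P}_n$ project onto the eigenstates of $H$ within $\Delta/2$ of $n\Delta$. Integrating the resolvent identity around a circle of radius $\Delta/2$ gives, for $\eta<\frac12$,
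$$\|\tilde{\mathcal P}_n-\mathcal P_n\|\le\frac{2\eta}{1-2\eta}.\tag{13}$$
The sum in (9), integrated over the edge, equals ${\rm Re}\langle\psi_0|D_e\tilde{\mathcal P}_1T_e|\psi_0\rangle$, with $\psi_0=\tilde{\mathcal P}_0\psi_0$. By (13), the operator may be replaced by $\mathcal P_0D_e\mathcal P_1T_e\mathcal P_0$ at a cost $O(\eta)$.

For one-electron operators $o$ and $o'$, the anticommutation relations give
$$\mathcal P_0\Big(\sum_io_i\Big)\mathcal P_1\Big(\sum_io'_i\Big)\mathcal P_0=\Big[{\rm Tr}(\Pi o\Pi_vo')-\sum_i(\Pi_vo'\Pi o\Pi_v)_i\Big]\mathcal P_0.\tag{14}$$
It remains to show that the trace vanishes for $o=x_e$ and $o'=\tau_e$. Its spin-orbit part vanishes by parity. For the rest, write $-\mathbf r\times\nabla U=i[U,\mathbf J]$ with $\mathbf J=\mathbf L+\mathbf S$. The trace becomes $i\,{\rm Tr}(U[J_e,\Pi x_e\Pi_v])$, which is zero because $[J_e,x_e]=0$. This proves (11).

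The order of the steps matters. Applied directly to (7), the replacement $\tilde{\mathcal P}_n\to\mathcal P_n$ gives zero. But $\mathbf M_f$ is of order $1/\Delta$, and the factor $\omega$ in (7) restores a finite integral.

To obtain (12), expand $U$ in multipoles. The multipole of order $\lambda$ contributes to $X$ a spin-free, time-even tensor of rank $\lambda$ and parity $(-1)^{\lambda+1}$.

- For odd $\lambda$ the tensor conserves parity. It vanishes within a shell, where odd-rank orbital tensors are time-odd. It also vanishes between s and d, which admit only rank two.
- For even $\lambda$ it connects s with p (rank one) or p with d (ranks one to three). Only $\lambda=2$ is possible.

For $\lambda=2$, Eq. (3) gives
$$\tau_e\Pi x_e=-V_{ab}\,\varepsilon_{eca}\,y_{bc,e}=-2V_{ab}\mathcal N^+_{ab}.$$
For the spin-orbit torque, Eq. (1) gives $(\mathbf L\times\mathbf S)\cdot\mathbf n=\mathbf S\cdot(\boldsymbol\Omega-i\mathbf n)$, whose block $l\to l_c$ is $g_l[\mathbf S\cdot\boldsymbol\Omega]^{l\to l_c}$. These two terms make up (12).

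When the partners are well separated, the same proof gives (11) for each of them. Then $\Pi$ is the projector onto that partner, and $\eta$ compares the remaining interactions with the splitting.

In this case the spin term obeys a selection rule. Being invariant under rotations, it connects only valence states with $j=(l+l_c)/2$. But $\mathbf L\times\mathbf S=i[\mathbf L\cdot\mathbf S,\mathbf S]$ has no matrix elements between states of equal $j$. The term $l=l_c\pm1$ therefore appears only at the partner $j_\mp$. For a 2p core, the p–d part of $\mathbf S\cdot\boldsymbol\Omega$ appears at $L_2$ alone, and the s–p part at $L_3$ alone.

***E1-E2 interference: RIXS.*** Take $\eta\to0$, so that M1 transitions drop out, and let $\Pi$ contain both partners. A photon is absorbed by
$$B=\sum_i\beta_i,\qquad \beta=\Pi_v(\mathbf u\cdot\mathbf r)(1+\tfrac i2\mathbf k\cdot\mathbf r)\Pi .$$
Primes refer to the emitted photon, and both wave numbers are set to their value $k$ at the edge. Let $H_1$ be the Hamiltonian with one core hole, $W$ the width of its spectrum, and $\Gamma$ the lifetime width. Apart from a kinematic factor, the resonant intensity summed over final states and emitted polarisations is
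$$I(E)=\sum_{\mathbf u'}\big\|B'^\dagger(E+E_0-H_1+i\Gamma/2)^{-1}B\psi_0\big\|^2 .$$

Let $\delta I$ be the powder average of $I^+-I^-$. Let $P_1$ and $P_2$ be the Legendre polynomials of $\mu=\hat{\mathbf k}\cdot\hat{\mathbf k}'$, and define
$$C=-\frac{k}{10}\,\langle\!\langle\boldsymbol{\mathcal L}\cdot\boldsymbol{\mathcal A}\rangle\!\rangle\,(P_1+P_2)+\frac{k}{15}\,\langle\!\langle y_{(ab)}\,\mathcal N_{ab}\rangle\!\rangle\,(3P_1-P_2).\tag{15}$$
*For any $W$ and $\Gamma$, $(E-\Delta)^2\delta I\to C$ at large detuning. If $H_1$ and the initial state (or ensemble) are time-reversal invariant, then also*
$$\Big|\frac{\Gamma}{2\pi}\int\delta I\,dE-C\Big|\le\frac{W^2}{\Gamma^2}\,\sup_t|c(t)|.\tag{16}$$
Here $c(t)$ is the powder-averaged helicity difference of $\sum_{\mathbf u'}\|B'^\dagger e^{-iH_1t/\hbar}B\psi_0\|^2$. Like $C$, it is linear in $k$ and $R^{(2)}$ and cubic in $R^{(1)}$.

The second term of (15) vanishes at $\mu_0=1-2/\sqrt3$, a scattering angle of $98.9^\circ$. At that angle
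$$\boxed{\;C=-\tfrac25\,k\mu_0\,\langle\psi_0|\sum_{i\ne j}\boldsymbol{\mathcal L}_i\cdot\boldsymbol{\mathcal A}_j|\psi_0\rangle.\;}\tag{17}$$
No analysis of the emitted polarisation is required.

We first show that $c(0)=C$. On a full core, Eq. (14) gives $B'^\dagger B={\rm Tr}\,\beta'^\dagger\beta-\sum_i(\beta\beta'^\dagger)_i$. Its squared modulus consists of a constant, one-electron terms, and
$$\sum_{i\ne j}(\beta'\beta^\dagger)_i(\beta\beta'^\dagger)_j.\tag{18}$$

At order $k^0$ there is no dichroism, since a rank-four isotropic tensor cannot contract an antisymmetric pair of indices with a symmetric pair. At order $k$ every term is parity-odd, so the constant vanishes. The averaged one-electron terms are spin-free rotational scalars. They conserve $l$, and so they vanish too.

The first-order part of the expectation value of (18) is
$$\frac{ik}{2}\big(u'_au^*_bu_c\hat k_du'^*_e+u_au'^*_bu'_c\hat k'_du^*_e\big)\,G_{abcde}+{\rm c.c.},$$
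where $G$ is the orientational average of $\langle\!\langle y_{ab}\,y_{cd,e}\rangle\!\rangle$. Put $\pi_{ab}=\delta_{ab}-\hat k'_a\hat k'_b$. Summing over $\mathbf u'$ and using (5), we find
$$c(0)=k\,{\rm Re}\big(\varepsilon_{aeh}\hat k_h\hat k'_d\pi_{bc}-\varepsilon_{bch}\hat k_h\hat k_d\pi_{ae}\big)G_{abcde}.\tag{19}$$

The operator $y_{ab}$ contains ranks 0, 1 and 2, while $y_{cd,e}$ contains ranks 1, 2 and 3. There are thus exactly two isotropic tensors, and
$$G=\zeta_1G^{(1)}+\zeta_2G^{(2)},\qquad G^{(1)}_{abcde}=G^{(2)}_{bacde}=\tfrac12(\varepsilon_{bec}\delta_{ad}+\varepsilon_{bed}\delta_{ac})-\tfrac13\varepsilon_{bea}\delta_{cd}.$$
Table II lists the contractions needed. Its first two rows turn (19) into
$$c(0)=k\,{\rm Re}\big[(\zeta_1+2\zeta_2)P_1-\zeta_1P_2\big].$$
Its last two rows, together with (3), give
$$5\,{\rm Re}(\zeta_1-\zeta_2)=\langle\!\langle\boldsymbol{\mathcal L}\cdot\boldsymbol{\mathcal A}\rangle\!\rangle,\qquad 15\,{\rm Re}(\zeta_1+\zeta_2)=2\langle\!\langle y_{(ab)}\mathcal N_{ab}\rangle\!\rangle .$$
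Eliminating $\zeta_1$ and $\zeta_2$ yields $c(0)=C$. The large-detuning limit follows by expanding the resolvent.

To prove (16), start from Parseval's theorem:
$$\frac{\Gamma}{2\pi}\int\delta I\,dE=\frac\Gamma\hbar\int_0^\infty e^{-\Gamma t/\hbar}c(t)\,dt .$$
Time reversal sends $t\to-t$ and $(\mathbf u,\mathbf k)\to(\mathbf u^*,-\mathbf k)$ for both photons, and preserves helicity. A rotation by $\pi$ about the normal to the scattering plane restores both wave vectors. The powder average $c(t)$ is therefore even.

It is also a finite sum of exponentials with frequencies of modulus at most $W/\hbar$. Bernstein's inequality [15] then states that $\sup|c''|\le(W/\hbar)^2\sup|c|$. Hence
$$|c(t)-c(0)|\le\tfrac12(Wt/\hbar)^2\sup|c|,$$
and integration over $t$ gives (16).

The elastic contribution to $C$ has the form (15), with pair averages replaced by products of one-electron averages. For a nondegenerate nonmagnetic state $\langle\boldsymbol{\mathcal L}\rangle=0$. The elastic line then does not contribute to (17).

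***Interpretation of the results.*** A single spinless electron on one centre has no chiral operator [5,12]. Each of the three pseudoscalars in (12) and (17) supplies a missing partner for the anapole. The crystal field does so in $V_{ab}L_a\Omega_b$. The spin does so in $\mathbf S\cdot\boldsymbol\Omega$, which is the electric toroidal monopole of Ref. [16]. A second electron does so in $\mathbf L_i\cdot\boldsymbol\Omega_j$.

The tensor $\mathcal N$ is the known pseudodeviator. Indeed, (6) and (14) reproduce the single-crystal rule [3–5] in the form
$$\int\frac{\sigma_{12}(\hat{\mathbf k})}{(\hbar\omega)^2}\,d(\hbar\omega)=\frac{4\pi^2\alpha}{\hbar c}\,\hat k_a\hat k_b\langle\mathcal N_{ab}\rangle .$$
At an s edge the spin term of (12) vanishes, so the powder sum rule contains no radial integral beyond those of this formula. Its tensor $V$ is the gradient of the *external* field alone, because the Coulomb interaction exerts no net torque.

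The spectral identity also extends to this case. At an s edge with s, p and d valence shells, the spin-orbit torque and the torques with $\lambda\ge3$ have no core–valence matrix elements. By (13) their contributions to $\mathbf T_f$ are $O(\eta)$, so (10) holds to that accuracy for any $U$ and $\xi$. For a site on a threefold axis $z$, as for iodine in $\alpha$-LiIO$_3$, it becomes
$$\sigma_{\rm iso}(\omega)\simeq-\frac{V_{zz}}{m\omega^2}\,\sigma_{12}(\hat{\mathbf z},\omega).$$
The powder spectrum is then a scaled copy of the single-crystal spectrum. For $V_{zz}=10$ eV/Å$^2$, the factor has magnitude $8\times10^{-4}$ at 300 eV and $3\times10^{-6}$ at 5 keV.

For p–d hybridised valence electrons, the correlator in (17) is
$$\tfrac1{36}[R^{(1)}_1]^3R^{(2)}_2\,\langle\!\langle\mathbf L^{p\to p}\cdot\boldsymbol\Omega\rangle\!\rangle\quad\text{at an s edge},\qquad -\tfrac1{300}[R^{(1)}_2]^3R^{(2)}_1\,\langle\!\langle\mathbf L^{d\to d}\cdot\boldsymbol\Omega\rangle\!\rangle\quad\text{at a p edge}.$$
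The two edges together determine the full chiral operator of Ref. [5], and resolve it by shell.

These quantities do not vanish identically. Occupy doubly the orbitals $\cos\phi\,p_x+\sin\phi\,d_{yz}$ and $p_y$. At an s edge,
$$\langle\mathcal N_{zz}\rangle=-\langle\mathcal N_{yy}\rangle=\frac{R^{(1)}_1R^{(2)}_2\sin2\phi}{\sqrt{45}},\qquad \langle\!\langle\mathbf L^{p\to p}\cdot\boldsymbol\Omega\rangle\!\rangle=-\frac{4\sin2\phi}{\sqrt5}.$$
Both reverse sign for the enantiomer $\phi\to-\phi$.

The results have three limitations. First, the neighbours act only as a static potential, and the $O(\eta)$ errors are absolute, so they must be compared with the weak signal in each material. Second, relativistic corrections to the magnetic coupling are omitted. They are of the same order as $\bar\xi$ and can change the spin term, particularly in heavy atoms. Third, the RIXS rule keeps only the resonant amplitude of one atom. It needs either $\Gamma\gg W$ or a detuning large compared with both, and at a p edge $W$ includes the spin-orbit splitting.

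In summary, enantiomorphism is accessible to x-ray sum rules in a powder. Absorption measures the pseudodeviator contracted with the crystal-field gradient, together with a spin–anapole product. Resonant scattering at $98.9^\circ$ measures the two-electron chiral operator.

**Table I.** Coefficients of Eqs. (4) and (12) at s and p edges. A dash marks an operator that vanishes or does not occur.

| $l_c$ | $l\to l'$ | $a_{ll'}$ | $b_{ll'}$ | $g_l$ |
|---|---|---|---|---|
| 0 | p → d | 1/12 | 1/12 | – |
| 1 | s → p | – | 1/3 | 2 |
| 1 | d → p | −1/20 | −1/60 | 1/2 |
| 1 | d → f | 1/30 | 1/15 | – |

**Table II.** Full contractions with the isotropic tensors, obtained from $\varepsilon_{abc}\varepsilon_{ade}=\delta_{bd}\delta_{ce}-\delta_{be}\delta_{cd}$.

| Tensor | $G^{(1)}_{abcde}$ | $G^{(2)}_{abcde}$ |
|---|---|---|
| $\varepsilon_{aeh}\hat k_h\hat k'_d\pi_{bc}$ | $P_1$ | $2P_1$ |
| $\varepsilon_{bch}\hat k_h\hat k_d\pi_{ae}$ | $P_2$ | 0 |
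| $\varepsilon_{abc}\delta_{de}$ | −5 | 5 |
| $\varepsilon_{aec}\delta_{bd}+\varepsilon_{bec}\delta_{ad}$ | 15 | 15 |
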